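\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CX}{{\mathcal X}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\qchoose}{\genfrac{[}{]}{0pt}{}}

\begin{document}

\title{Steinberg's tensor product theorem from Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

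\begin{abstract}
Fiebig introduced a category $\CX$ of graded spaces with operators and used it
to derive the Frobenius and Steinberg theorems, in the modular and the root of
unity cases, from binomial identities. We give short proofs of his main
results. The central step is a direct argument for the simplicity of
Steinberg's tensor product: it is generated by its highest weight vector, and it
is self-dual. The argument needs neither Curtis' theorem, nor Frobenius kernels,
nor the Serre or divided power relations. The binomial identity behind it is
Pascal's rule.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a root system $R$, with simple roots $\Pi$ and weight
lattice $X$. In \cite{F}, Fiebig studies $X$-graded $K$-vector spaces with
operators $E_{\alpha,n}$ and $F_{\alpha,n}$ ($\alpha\in\Pi$, $n>0$) of degrees
$n\alpha$ and $-n\alpha$. He imposes three axioms: a finiteness condition, a
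rule for moving an $E$ past an $F$ that depends on a family $c$ of coefficients,
and the splitting of each weight space into a primitive and a coprimitive part.
They are recalled in Section~\ref{sec-cat}. The resulting category is called
$\CX$. The purpose of this article is to give simpler proofs of the four main
theorems of \cite{F}. The first one holds for every $c$.

\begin{theoremA}
\begin{enumerate}
\item For each $\lambda\in X$ the category $\CX$ contains, up to isomorphism,
exactly one indecomposable object $S(\lambda)$ such that
$\dim S(\lambda)_\lambda=1$ and all weights of $S(\lambda)$ are $\le\lambda$.
\item We have $\End(S(\lambda))=K\cdot\id$, and $\Hom(S(\lambda),S(\mu))=0$ for
$\mu\ne\lambda$.
\item Every object of $\CX$ is isomorphic to a direct sum
$\bigoplus_{j\in J}S(\lambda_j)$ for a unique multiset $\{\lambda_j\}$ of
weights.
\end{enumerate}
\end{theoremA}

Now let $q\in K^\times$ and take as coefficients the quantum binomials
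\begin{equation}\label{eq-c}
c_{\mu,\alpha,m,n,r}=\qchoose{\lgl\mu,\alpha^\vee\rgl+m+n}{r}.
\end{equation}
We then write $\CX_q$ and $S_q(\lambda)$. Let $\ell$ be the \emph{quantum
characteristic}, that is, the least $n>0$ for which the quantum integer $[n]$
vanishes in $K$, or $0$ if there is none. In the next two theorems we assume:
\begin{itemize}
\item[$(\ast)$] $\ell>0$, and either $q^\ell=1$, or $q=-1$ and $R$ is simply
laced.
\end{itemize}
This covers the hypothesis of \cite[Theorems 6.5 and 6.7]{F}, where $R$ is
simply laced, $\ell>0$, and $q$ is $\pm1$ or has odd order. Indeed, $[\ell]=0$
implies $q^{2\ell}=1$, hence $q^\ell=1$ if the order of $q$ is odd.

\begin{theoremB}
Under the assumption $(\ast)$ there is a functor
$\Frob^\ast\colon\CX_1\to\CX_q$ such that
$\Frob^\ast S_1(\lambda)\cong S_q(\ell\lambda)$ for all $\lambda\in X$.
\end{theoremB}

A weight $\lambda$ is \emph{restricted} if
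$0\le\lgl\lambda,\alpha^\vee\rgl<\ell$ for every $\alpha\in\Pi$.

\begin{theoremC}
Assume $(\ast)$. If $\lambda_0\in X$ is restricted and $\lambda_1\in X$ is
arbitrary, then the graded space $S_q(\lambda_0)\otimes S_q(\ell\lambda_1)$
carries operators that make it an object of $\CX_q$ isomorphic to
$S_q(\lambda_0+\ell\lambda_1)$. For $q^\ell=1$ one can take
\[
\sum_s E_{\alpha,s}\otimes E_{\alpha,n-s}\quad\text{and}\quad
\sum_s F_{\alpha,s}\otimes F_{\alpha,n-s}.
\]
\end{theoremC}

The last theorem turns Theorems B and C into statements about Lusztig's quantum
group $U$ with divided powers, specialized at $(K,q)$.

\begin{theoremD}
Let $R$ be simply laced and $\lambda\in X$. The simple $U$-module $L(\lambda)$
of highest weight $\lambda$, with the operators given by the divided powers
$e_\alpha^{[n]}$ and $f_\alpha^{[n]}$, is an object of $\CX_q$ isomorphic to
$S_q(\lambda)$.
\end{theoremD}

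The difficulty lies in Theorem C. It goes back to Steinberg \cite{S} for
algebraic groups and to Lusztig \cite[Theorem 7.4]{L1} for quantum groups. Their
proofs, and the later ones in \cite{CPS}, \cite[II.3]{J},
\cite[Theorem 3.1]{AM} and \cite[Section 3]{A}, pass through Curtis' theorem
\cite{C} or its quantum analogue: a simple module of restricted highest weight
stays simple over the Frobenius kernel, or over the small quantum group. Once
this is known, Clifford theory gives the result in a few lines. Fiebig also
proves a form of Curtis' theorem \cite[Lemma 6.4]{F}. For this he derives the
divided power relations and higher Serre relations inside $\CX_q$ from the
$q$-Pfaff--Saalsch\"utz identity.

We avoid Curtis' theorem altogether. In the usual picture, one uses the
operators $F_{\alpha,n}$ with $n<\ell$ to move the first tensor factor while the
second stays fixed, and one has to prove that they reach every vector. We move
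the \emph{second} factor first. As $\lambda_0$ is restricted, the operators
$F_{\alpha,\ell s}$ with $s>0$ kill the highest weight vector $v_0$ of the first
factor. So they act on $v_0\otimes S_q(\ell\lambda_1)$ through the second factor
alone, and they generate this whole subspace from its top. After that, \emph{all}
the $F_{\alpha,n}$ may be used to move the first factor. Hence the tensor product
is generated by its highest weight vector. Being self-dual, it is simple. This is
Theorem~\ref{thm-main}, and Theorem B is its special case $\lambda_0=0$. The
argument does not depend on the type of $R$, so for $q=1$ it gives Steinberg's
original theorem for all root systems and all primes
(Remark~\ref{rem-hyper}).

Several ingredients are not new. Lemma~\ref{lem-dom}, the operators on the tensor
product and the computation in Section~\ref{sec-U} are as in \cite{F}; we include
the proofs. For Theorem A we use the standard Verma module construction in place
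of the extension functors of \cite{F}. Letting the $F_{\alpha,\ell s}$ act by
themselves is the idea behind Lusztig's splitting of the Frobenius map
\cite[Chapter 35]{L3} and behind the Frobenius contraction of Gros and Kaneda,
who show that $(M\otimes V^{[1]})^\phi\cong M^\phi\otimes V$ (see \cite{GK}). The
passage from $v_0\otimes N$ to $M\otimes N$ is the familiar argument for the
tensor identity, which also underlies the description of highest weight vectors
in a tensor product in \cite{PRV}. The simplicity of self-dual highest weight
modules is standard, and the sign change that we use for $q=-1$ is a version of
the one in \cite[Chapter 33]{L3}. Our contribution is the observation that these
elementary steps suffice for the tensor product theorem; we have not found it in
the literature. None of the results just mentioned is assumed below. Only
Section~\ref{sec-U} quotes anything substantial, namely the basic formulas for
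$U$ and for the hyperalgebra.

\subsection*{Notational conventions}
We put $E_{\alpha,0}=F_{\alpha,0}=\id$, and $E_{\alpha,n}=F_{\alpha,n}=0$ for
$n<0$. Summation indices run over the non-negative integers. We write
$\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple roots.

\section{Graded spaces with operators}\label{sec-cat}

In this section we recall the definition of $\CX$ and prove Theorem A. It helps
to leave out the third axiom at first.

\subsection{Setup}
Fix scalars $c_{\mu,\alpha,m,n,r}\in K$ for $\mu\in X$, $\alpha\in\Pi$ and
$m,n,r\ge0$, with $c_{\mu,\alpha,m,n,0}=1$.

\begin{definition}
A \emph{module} is a graded space $M=\bigoplus_{\mu\in X}M_\mu$ with linear
operators $E_{\alpha,n}$ and $F_{\alpha,n}$ ($\alpha\in\Pi$, $n>0$) of degrees
$n\alpha$ and $-n\alpha$, such that the following holds.
\begin{enumerate}
\item[(X1)] For each $\mu\in X$ the space $\bigoplus_{\nu\ge\mu}M_\nu$ has finite
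dimension.
\item[(X2)] For $\alpha,\beta\in\Pi$, $m,n>0$ and $u\in M_{\mu+n\beta}$,
\[
E_{\alpha,m}F_{\beta,n}u=
\begin{cases}
F_{\beta,n}E_{\alpha,m}u&\text{if $\alpha\ne\beta$},\\
\sum_r c_{\mu,\alpha,m,n,r}F_{\alpha,n-r}E_{\alpha,m-r}u&\text{if $\alpha=\beta$}.
\end{cases}
\]
\end{enumerate}
\end{definition}

Morphisms preserve the grading and commute with the operators, and submodules
are graded. A homogeneous vector is \emph{primitive} if it is killed by every
$E_{\alpha,n}$ with $n>0$. It is \emph{coprimitive} if it lies in the sum of the
images of the $F_{\alpha,n}$ with $n>0$. The category $\CX$ is the full
subcategory of those modules that satisfy:
\begin{enumerate}
\item[(X3)] Each $M_\mu$ is the direct sum of its subspaces of primitive and of
coprimitive vectors.
\end{enumerate}

For a primitive vector $v$ we let $\lgl v\rgl$ be the span of all vectors
$F_{\beta_1,n_1}\cdots F_{\beta_k,n_k}v$ with $k\ge0$.

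\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item Every non-zero module contains a non-zero primitive vector.
\item If $v$ is primitive of weight $\lambda$, then $\lgl v\rgl$ is a submodule.
Its weights are $\le\lambda$, we have $\lgl v\rgl_\lambda=Kv$, and its vectors of
weight $\ne\lambda$ are coprimitive.
\end{enumerate}
\end{lemma}

\begin{proof}
By (X1) a non-zero module has a maximal weight, which gives (1). By (X2) and
induction on $k$, the space $\lgl v\rgl$ is stable under the $E$-operators. The
rest of (2) is clear.
\end{proof}

\subsection{The simple modules}

\begin{proposition}\label{prop-simple}
For $\lambda\in X$ there is, up to isomorphism, a unique simple module
$S(\lambda)$ with a primitive vector $v_\lambda\ne0$ of weight $\lambda$. We have
$S(\lambda)=\lgl v_\lambda\rgl$, and its only primitive vectors are the multiples
of $v_\lambda$. In particular, $S(\lambda)$ belongs to $\CX$.
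\end{proposition}

\begin{proof}
Let $V$ have as a basis the formal words
$F_{\beta_1,n_1}\cdots F_{\beta_k,n_k}v_\lambda$ with $k\ge0$ and all $n_i>0$.
Give such a word the weight $\lambda-\sum n_i\beta_i$. Then (X1) holds. Let
$F_{\beta,n}$ act by adding a letter on the left. Define the $E$-operators by
recursion on the length of a word: they kill $v_\lambda$, and for a word $u$ the
vector $E_{\alpha,m}(F_{\beta,n}u)$ is the right hand side of (X2). Thus $V$ is a
module. Its proper submodules vanish in weight $\lambda$, hence so does their
sum. So $V$ has a unique simple quotient $S(\lambda)$.

If $v$ is a primitive vector of weight $\lambda$ in any module $M$, then applying
the words to $v$ defines a morphism $V\to M$, by (X2) and induction on the
length. If $M$ is simple and $v\ne0$, this morphism is onto, which proves
uniqueness. Finally, a non-zero primitive vector of $S(\lambda)$ generates
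$S(\lambda)$, so it has weight $\lambda$ by Lemma~\ref{lem-basic}(2). The same
lemma now gives (X3).
\end{proof}

\subsection{Semisimplicity}

\begin{proof}[Proof of Theorem A]
We begin with (3). Let $M$ be an object of $\CX$. In each weight choose a basis
of the primitive vectors. Let $(v_j)_{j\in J}$ be the union of these bases, and
let $\lambda_j$ be the weight of $v_j$. By (X3) and Lemma~\ref{lem-basic}(2), the
primitive vectors of $\lgl v_j\rgl$ are the multiples of $v_j$. By
Lemma~\ref{lem-basic}(1) every non-zero submodule of $\lgl v_j\rgl$ therefore
contains $v_j$. So $\lgl v_j\rgl$ is simple, and hence isomorphic to
$S(\lambda_j)$.

The direct sum $\bigoplus_j\lgl v_j\rgl$ satisfies (X1) because $M$ does. The
natural morphism from it to $M$ is injective on primitive vectors, so its kernel
is zero by Lemma~\ref{lem-basic}(1). By (X3) its image contains $M_\mu$ as soon as
it contains all $M_\nu$ with $\nu>\mu$. Induction on
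$\dim\bigoplus_{\nu>\mu}M_\nu$ shows that it is surjective. In any decomposition
as in (3), the number of summands $S(\lambda)$ is the dimension of the space of
primitive vectors in $M_\lambda$. This proves (3).

Part (1) follows from (3) and Proposition~\ref{prop-simple}. Part (2) holds
because a morphism out of $S(\lambda)$ is determined by the image of $v_\lambda$,
which is primitive of weight $\lambda$.
\end{proof}

\section{Contravariant duals}

In this section we suppose that $c_{\mu,\alpha,m,n,r}=c_{\mu,\alpha,n,m,r}$, as is
the case in \eqref{eq-c}. For a module $M$ let $M^\ast$ be the graded space with
$(M^\ast)_\mu=\Hom_K(M_\mu,K)$. We let $E_{\alpha,n}$ act on it as the transpose
of $F_{\alpha,n}$, and $F_{\alpha,n}$ as the transpose of $E_{\alpha,n}$.

\begin{lemma}\label{lem-dual}
\begin{enumerate}
\item $M^\ast$ is a module, and $S(\lambda)^\ast\cong S(\lambda)$.
\item If $M=\lgl v\rgl$ for a primitive vector $v\ne0$ of weight $\lambda$, and if
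$M^\ast\cong M$, then $M\cong S(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relation (X2) is an identity between maps $M_{\mu+n\beta}\to M_{\mu+m\alpha}$. Its
transpose is (X2) for $M^\ast$, with $(\alpha,m)$ and $(\beta,n)$ interchanged. So
$M^\ast$ is a module. Taking annihilators is a bijection between the submodules
of $M$ and those of $M^\ast$. Hence $S(\lambda)^\ast$ is simple, and its highest
weight is $\lambda$. This proves (1).

In (2), a proper submodule of $M$ vanishes in weight $\lambda$. So its
annihilator contains $(M^\ast)_\lambda$, which generates $M^\ast$ because
$M^\ast\cong M$. The submodule is therefore zero, and $M$ is simple.
\end{proof}

\section{Quantum binomial coefficients}

From now on $c$ is given by \eqref{eq-c}, and we speak of \emph{$q$-modules}. In
this section we collect the binomials into a power series and express (X2) in
terms of it.

\subsection{The generating series}
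For $a\in\DZ$ and $r\ge0$ the expressions
\[
[a]=\frac{z^a-z^{-a}}{z-z^{-1}},\qquad
\qchoose ar=\frac{[a][a-1]\cdots[a-r+1]}{[1][2]\cdots[r]}
\]
lie in $\DZ[z,z^{-1}]$. We use the same symbols for their values at $z=q$. Note
that $\qchoose ar=0$ if $0\le a<r$. Put
\[
P_a(t)=\sum_r\qchoose ar t^r\in K[[t]].
\]
For $q=1$ this is $(1+t)^a$. From $[a]=z^r[a-r]+z^{r-a}[r]$ we get Pascal's rule
$\qchoose ar=q^r\qchoose{a-1}r+q^{r-a}\qchoose{a-1}{r-1}$ for $r>0$. In other
words,
\begin{equation}\label{eq-pascal}
P_{a+1}(t)=(1+q^{-a}t)\,P_a(qt)\qquad\text{for all $a\in\DZ$}.
\end{equation}
The following is a form of the $q$-Lucas theorem.

\begin{lemma}\label{lem-lucas}
If $\ell>0$ and $q^\ell=1$, then $P_{a+\ell b}(t)=P_a(t)(1+t^\ell)^b$ for all
$a,b\in\DZ$.
\end{lemma}

\begin{proof}
Induction on $n\ge0$, using \eqref{eq-pascal}, gives
$P_{a+n}(t)=P_n(q^{-a}t)P_a(q^nt)$. Since $[\ell]=0$ and $[r]\ne0$ for
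$0<r<\ell$, we have $P_\ell(t)=1+t^\ell$. Taking $n=\ell$ yields
$P_{a+\ell}(t)=(1+t^\ell)P_a(t)$ for all $a\in\DZ$.
\end{proof}

\subsection{The commutation relations}
For a vector $u$ of weight $\mu$, the case $\alpha=\beta$ of (X2) reads
\begin{equation}\label{eq-comm}
E_{\alpha,m}F_{\alpha,n}u=\sum_r\qchoose{\lgl\mu,\alpha^\vee\rgl+m-n}{r}
F_{\alpha,n-r}E_{\alpha,m-r}u.
\end{equation}
This holds trivially if $m=0$ or $n=0$. Both sides have weight
$\nu=\mu+(m-n)\alpha$, and the upper entry of the binomial is
$\frac12\lgl\mu+\nu,\alpha^\vee\rgl$. Put $E_\alpha(x)=\sum_mE_{\alpha,m}x^m$ and
$F_\alpha(y)=\sum_nF_{\alpha,n}y^n$, and let a subscript $\nu\mu$ denote the block
of an operator that maps $M_\mu$ to $M_\nu$. Comparing coefficients of $x^my^n$,
we see that (X2) is equivalent to the following two statements. The series
$E_\alpha(x)$ and $F_\beta(y)$ commute for $\alpha\ne\beta$, and
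\begin{equation}\label{eq-series}
\bigl(E_\alpha(x)F_\alpha(y)\bigr)_{\nu\mu}
=P_{\frac12\lgl\mu+\nu,\alpha^\vee\rgl}(xy)\,
\bigl(F_\alpha(y)E_\alpha(x)\bigr)_{\nu\mu}
\end{equation}
for $\nu\in\mu+\DZ\alpha$. All other blocks of these two products are zero.

\subsection{Dominant weights}

\begin{lemma}\label{lem-dom}
Suppose that $a=\lgl\lambda,\alpha^\vee\rgl\ge0$. Then $F_{\alpha,n}v_\lambda=0$ in
$S_q(\lambda)$ for all $n>a$.
\end{lemma}

\begin{proof}
We use induction on $n$. By Proposition~\ref{prop-simple} it is enough to see
that $F_{\alpha,n}v_\lambda$ is primitive. Let $m>0$. The operators $E_{\beta,m}$
with $\beta\ne\alpha$ kill this vector, and \eqref{eq-comm} gives
\[
E_{\alpha,m}F_{\alpha,n}v_\lambda=\qchoose{a+m-n}{m}F_{\alpha,n-m}v_\lambda.
\]
If $n-m>a$, this is zero by induction. Otherwise $0\le a+m-n<m$, and the binomial
is zero.
\end{proof}

\section{Tensor products in positive quantum characteristic}

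We now prove Theorems B and C. Up to Section~\ref{subsec-sign} we assume that
$\ell>0$ and $q^\ell=1$. The root system is arbitrary.

\subsection{The twisted tensor product}
Let $M$ be a simple $q$-module and $N$ a $1$-module. We denote by
$M\otimes N^{[\ell]}$ the space $M\otimes N$, graded so that
$M_\mu\otimes N_{\mu'}$ has weight $\mu+\ell\mu'$, with the operators
$E_\alpha(x)\otimes E_\alpha(x^\ell)$ and $F_\alpha(y)\otimes F_\alpha(y^\ell)$.
Explicitly,
\begin{equation}\label{eq-tensor}
F_{\alpha,n}(u\otimes w)=\sum_sF_{\alpha,n-\ell s}u\otimes F_{\alpha,s}w,
\end{equation}
and the same formula holds with $E$ in place of $F$.

\begin{lemma}\label{lem-tensor}
$M\otimes N^{[\ell]}$ is a $q$-module.
\end{lemma}

\begin{proof}
Let $\lambda_0$ be the highest weight of $M$, and fix $\kappa\in X$. If $\mu$ and
$\mu'$ are weights of $M$ and $N$ with $\mu+\ell\mu'\ge\kappa$, then
$\ell\mu'\ge\kappa-\lambda_0$. This bounds $\mu'$ from below in each of the
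finitely many cosets of $\DZ R$ in $X$. So there are only finitely many such
$\mu'$, and finitely many $\mu$ for each of them. Hence (X1) holds.

The relations for $\alpha\ne\beta$ hold in each factor. For $\alpha=\beta$
consider the blocks from $M_\mu\otimes N_{\mu'}$ to $M_\nu\otimes N_{\nu'}$, where
$\nu\in\mu+\DZ\alpha$ and $\nu'\in\mu'+\DZ\alpha$. Put
$a=\frac12\lgl\mu+\nu,\alpha^\vee\rgl$ and
$b=\frac12\lgl\mu'+\nu',\alpha^\vee\rgl$. By \eqref{eq-series} for $M$ and for $N$,
the block of $E_\alpha(x)F_\alpha(y)$ equals that of $F_\alpha(y)E_\alpha(x)$
multiplied by $P_a(xy)(1+x^\ell y^\ell)^b$. By Lemma~\ref{lem-lucas} this factor is
$P_{a+\ell b}(xy)$, which is what \eqref{eq-series} requires of the tensor product.
\end{proof}

\subsection{Simplicity of the tensor product}

\begin{theorem}\label{thm-main}
If $\lambda_0$ is restricted and $\lambda_1\in X$, then
\[
S_q(\lambda_0)\otimes S_1(\lambda_1)^{[\ell]}\cong S_q(\lambda_0+\ell\lambda_1).
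\]
\end{theorem}

\begin{proof}
Write $M=S_q(\lambda_0)=\lgl v_0\rgl$ and $N=S_1(\lambda_1)=\lgl v_1\rgl$, and put
$T=M\otimes N^{[\ell]}$. The vector $v_0\otimes v_1$ is primitive of weight
$\lambda_0+\ell\lambda_1$. Let $T'=\lgl v_0\otimes v_1\rgl$.

\emph{Step 1: $v_0\otimes N\subset T'$.} As $\lambda_0$ is restricted,
Lemma~\ref{lem-dom} gives $F_{\alpha,\ell j}v_0=0$ for all $j>0$. So
\eqref{eq-tensor} reduces to
\[
F_{\alpha,\ell s}(v_0\otimes w)=v_0\otimes F_{\alpha,s}w
\]
for all $w\in N$ and $s>0$. The claim follows, since $N=\lgl v_1\rgl$.

\emph{Step 2: $T'=T$.} Let $M'$ be the subspace of all $u\in M$ with
$u\otimes N\subset T'$. For $u\in M'$ and $w\in N$ we have
\[
F_{\alpha,n}u\otimes w=F_{\alpha,n}(u\otimes w)
-\sum_{s>0}F_{\alpha,n-\ell s}u\otimes F_{\alpha,s}w,
\]
so $F_{\alpha,n}u\in M'$ by induction on $n$. By Step 1, $M'$ contains $v_0$. Hence
$M'=\lgl v_0\rgl=M$.

\emph{Step 3: $T$ is simple.} The $E$- and $F$-operators on $T$ are given by the
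same formula, so $T^\ast=M^\ast\otimes(N^\ast)^{[\ell]}$. By
Lemma~\ref{lem-dual}(1) this is isomorphic to $T$. Now Step 2 and
Lemma~\ref{lem-dual}(2) give $T\cong S_q(\lambda_0+\ell\lambda_1)$.
\end{proof}

\subsection{The Frobenius and Steinberg theorems}

\begin{proof}[Proof of Theorems B and C for $q^\ell=1$]
By Lemma~\ref{lem-dom} the module $S_q(0)$ is one-dimensional. Define
$\Frob^\ast N=S_q(0)\otimes N^{[\ell]}$. This is the space $N$ with all weights
multiplied by $\ell$. The operators $E_{\alpha,\ell s}$ and $F_{\alpha,\ell s}$ act
on it as $E_{\alpha,s}$ and $F_{\alpha,s}$ act on $N$, and the others act as zero.
The construction is functorial and respects direct sums. The case $\lambda_0=0$ of
Theorem~\ref{thm-main} says that $\Frob^\ast S_1(\lambda)\cong S_q(\ell\lambda)$.
By Theorem A(3), $\Frob^\ast$ therefore maps $\CX_1$ to $\CX_q$. This is Theorem B.

If we identify $S_q(\ell\lambda_1)$ with $\Frob^\ast S_1(\lambda_1)$, then the
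operators in Theorem C become those of \eqref{eq-tensor}. So Theorem C is
Theorem~\ref{thm-main}.
\end{proof}

\subsection{The case $q=-1$}\label{subsec-sign}
The remaining case of $(\ast)$ reduces to $q=1$ by a change of signs.

\begin{lemma}\label{lem-sign}
Let $R$ be simply laced and $q\in K^\times$. There is a functor $M\mapsto\tilde M$
from $\CX_q$ to $\CX_{-q}$ that keeps the underlying graded spaces and sends
$S_q(\lambda)$ to $S_{-q}(\lambda)$.
\end{lemma}

\begin{proof}
The Dynkin diagram has no cycles, so we can choose $\delta_\alpha\in\{0,1\}$ with
$\delta_\alpha\ne\delta_\beta$ for adjacent $\alpha,\beta\in\Pi$. For $u\in M_\mu$
and $h=\lgl\mu,\alpha^\vee\rgl$ put
\begin{align*}
\tilde E_{\alpha,n}u&=(-1)^{\binom n2+\delta_\alpha n(h+1)}E_{\alpha,n}u,\\
\tilde F_{\alpha,n}u&=(-1)^{\binom n2+(1-\delta_\alpha)n(h+1)}F_{\alpha,n}u.
\end{align*}
For $\alpha\ne\beta$ the products $\tilde E_{\alpha,m}\tilde F_{\beta,n}$ and
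$\tilde F_{\beta,n}\tilde E_{\alpha,m}$ differ by $-1$ raised to the power
$mn\bigl(\delta_\alpha\lgl\beta,\alpha^\vee\rgl
+(1-\delta_\beta)\lgl\alpha,\beta^\vee\rgl\bigr)$. This exponent is even: either
both Cartan integers are $0$, or both are $-1$ and $\delta_\alpha=1-\delta_\beta$.

Now let $\alpha=\beta$. The operators belonging to $\alpha$ preserve the parity of
$h$. So both $E_{\alpha,m}F_{\alpha,n}u$ and $F_{\alpha,n}E_{\alpha,m}u$ get
multiplied by $(-1)^{\sigma(m,n)}$, where
\[
\sigma(m,n)=\binom m2+\binom n2+\bigl(\delta_\alpha m+(1-\delta_\alpha)n\bigr)(h+1).
\]
With $a=h+m-n$ we find
\[
\sigma(m,n)-\sigma(m-r,n-r)\equiv r(m+n+h+1)\equiv r(a-r)\pmod 2.
\]
Replacing $z$ by $-z$ multiplies $[k]$ by $(-1)^{k-1}$, and hence $\qchoose ar$ by
$(-1)^{r(a-r)}$. So the new operators satisfy \eqref{eq-comm} for $-q$. The signs
do not affect morphisms, submodules, or primitive and coprimitive vectors, and the
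lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems B and C for $q=-1$]
The quantum characteristics for $q=1$ and $q=-1$ both equal the characteristic of
$K$. For Theorem B, compose $\Frob^\ast\colon\CX_1\to\CX_1$ with the functor of
Lemma~\ref{lem-sign}. For Theorem C, apply that functor to
$S_1(\lambda_0)\otimes S_1(\ell\lambda_1)\cong S_1(\lambda_0+\ell\lambda_1)$. The
graded space on the left is also that of
$S_{-1}(\lambda_0)\otimes S_{-1}(\ell\lambda_1)$.
\end{proof}

\begin{remark}
Some signs are necessary here, and they should be added to the explicit formulas
of \cite[Section 6]{F} when $q=-1$. For example, take $R$ of type $A_1$ and $K$ of
characteristic $3$. The operator $E_{\alpha,3}F_{\alpha,3}$ acts on the top of
$S_{-1}(6)$ as $\qchoose63=-20=1$, while $E_{\alpha,1}F_{\alpha,1}$ acts on the top
of $S_1(2)$ as $2$.
\end{remark}

\section{Representations of quantum groups and hyperalgebras}\label{sec-U}

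It remains to identify $S_q(\lambda)$ with $L(\lambda)$. Let $R$ be simply laced.
We recall the standard facts that we need (see \cite[Sections 1 and 6]{L2} and
\cite[Section 1]{APW}). The $K$-algebra $U$ is generated by $e_\alpha^{[n]}$,
$f_\alpha^{[n]}$ and $k_\alpha^{\pm1}$. The elements $e_\alpha^{[m]}$ and
$f_\beta^{[n]}$ commute for $\alpha\ne\beta$, and
\begin{equation}\label{eq-lusztig}
e_\alpha^{[m]}f_\alpha^{[n]}=\sum_{r\le\min(m,n)}
f_\alpha^{[n-r]}\qchoose{k_\alpha;2r-m-n}{r}e_\alpha^{[m-r]}.
\end{equation}
On a vector of weight $\nu$, the element $k_\alpha$ acts as
$q^{\lgl\nu,\alpha^\vee\rgl}$, and $\qchoose{k_\alpha;d}{r}$ acts as
$\qchoose{\lgl\nu,\alpha^\vee\rgl+d}{r}$. The module $L(\lambda)$ is spanned by the
products of the $f_\alpha^{[n]}$ applied to a vector of weight $\lambda$.

\begin{proof}[Proof of Theorem D]
The last fact gives (X1). Apply \eqref{eq-lusztig} to a vector of weight $\mu$. The
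middle factor then acts in weight $\mu+(m-r)\alpha$, hence as
$\qchoose{\lgl\mu,\alpha^\vee\rgl+m-n}{r}$. This is \eqref{eq-comm}, so $L(\lambda)$
is a $q$-module. Every graded subspace is stable under the $k_\alpha^{\pm1}$, so
every $q$-submodule is a $U$-submodule. Thus $L(\lambda)$ is a simple $q$-module of
highest weight $\lambda$, and Proposition~\ref{prop-simple} applies.
\end{proof}

\begin{remark}
For $q^\ell=1$ the operators in Theorem C come from the comultiplication of $U$,
which is given by \cite[3.1.5]{L3}
\[
e_\alpha^{[n]}\mapsto\sum_{i+j=n}q^{ij}e_\alpha^{[i]}k_\alpha^j\otimes e_\alpha^{[j]},
\qquad
f_\alpha^{[n]}\mapsto\sum_{i+j=n}q^{-ij}f_\alpha^{[i]}\otimes k_\alpha^{-i}f_\alpha^{[j]}.
\]
Indeed, by the description of $\Frob^\ast$, only the terms with $j\in\ell\DZ$ act
non-trivially on $L(\lambda_0)\otimes L(\ell\lambda_1)$, and in these terms all
powers of $q$ and of $k_\alpha$ act as $1$. So
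$L(\lambda_0)\otimes L(\ell\lambda_1)\cong L(\lambda_0+\ell\lambda_1)$ as
$U$-modules whenever $\lambda_0$ is restricted.
\end{remark}

\begin{remark}\label{rem-hyper}
Let $q=1$, let $K$ have characteristic $p>0$, and let $R$ be arbitrary. The
hyperalgebra of the simply connected group of type $R$ is generated by its Cartan
part and the divided powers of the root vectors for $\pm\Pi$ \cite[II.1.12]{J}.
These satisfy \eqref{eq-lusztig} with ordinary binomials \cite[Lemma 26.2]{H}. So
the proof of Theorem D identifies its simple highest weight modules $L(\lambda)$
with the $S_1(\lambda)$. Formula \eqref{eq-tensor} is then the action on the tensor
product with a Frobenius twist, and Theorem~\ref{thm-main} becomes Steinberg's
theorem
\[
L(\lambda_0+p\lambda_1)\cong L(\lambda_0)\otimes L(\lambda_1)^{(1)}
\]
for restricted $\lambda_0$, with no condition on $R$, $p$ or $\lambda_1$.
\end{remark}

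\begin{thebibliography}{APW}

\bibitem[A]{A} H.~H.~Andersen, \emph{BGG categories in prime characteristics},
arXiv:2106.00057.

\bibitem[AM]{AM} H.~H.~Andersen, V.~Mazorchuk, \emph{Category $\mathcal O$ for
quantum groups}, J.~Eur.~Math.~Soc.~{\bf 17} (2015), 405--431.

\bibitem[APW]{APW} H.~H.~Andersen, P.~Polo, K.~Wen, \emph{Representations of quantum
algebras}, Invent.~Math.~{\bf 104} (1991), 1--59.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, L.~Scott, \emph{On the tensor product
theorem for algebraic groups}, J.~Algebra {\bf 63} (1980), 264--267.

\bibitem[C]{C} C.~W.~Curtis, \emph{Representations of Lie algebras of classical type
with applications to linear groups}, J.~Math.~Mech.~{\bf 9} (1960), 307--326.

\bibitem[F]{F} P.~Fiebig, \emph{Representations and binomial coefficients},
arXiv:2310.08090.

\bibitem[GK]{GK} M.~Gros, M.~Kaneda, \emph{Contraction par Frobenius et modules de
Steinberg}, arXiv:1707.00960.

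\bibitem[H]{H} J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation
theory}, Graduate Texts in Mathematics {\bf 9}, Springer, 1972.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second
edition, Mathematical Surveys and Monographs {\bf 107}, Amer.~Math.~Soc., 2003.

\bibitem[L1]{L1} G.~Lusztig, \emph{Modular representations and quantum groups},
Contemp.~Math.~{\bf 82} (1989), 59--77.

\bibitem[L2]{L2} G.~Lusztig, \emph{Quantum groups at roots of $1$}, Geom.~Dedicata
{\bf 35} (1990), 89--114.

\bibitem[L3]{L3} G.~Lusztig, \emph{Introduction to quantum groups}, Progress in
Mathematics {\bf 110}, Birkh\"auser, 1993.

\bibitem[PRV]{PRV} K.~R.~Parthasarathy, R.~Ranga Rao, V.~S.~Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras},
Ann.~of Math.~{\bf 85} (1967), 383--429.

\bibitem[S]{S} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya
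Math.~J.~{\bf 22} (1963), 33--56.

\end{thebibliography}
\end{document}
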